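# Secrecy Capacity of MIMO Broadcast Channels with General Fading, General CSIT and State Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-user Gaussian MIMO broadcast channel with confidential messages is studied when the transmitter learns each channel state one slot late and has arbitrary partial knowledge of the current state. The fading may have memory, and no symmetry or independence between the receivers is assumed. We show that one log-determinant formula in three nested covariance matrices gives the secrecy capacity region within a gap that does not depend on the transmit power. The result holds for every fading law under which the two outputs jointly determine the input, subject to logarithmic moment conditions. The gap is then also independent of the transmitter's knowledge. With more transmit than receive antennas, the result holds whenever the channel estimation error has finite variance and finite differential entropy. Over finite fields, the corresponding formula is exact. The converse rests on an extremal inequality for nested conditional laws. The scheme retransmits only the common part of what the two receivers will eventually know.

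## I. Introduction

A transmitter with $m$ antennas has one confidential message for each of two receivers, A and B, which have $n_A$ and $n_B$ antennas. The outputs are

$$
Y_t=\mathbf H_tX_t+e_t,\qquad Z_t=\mathbf G_tX_t+b_t,\qquad t=1,\dots,n. \tag{1}
$$

The noises are independent $\mathcal{CN}(0,\mathbf I)$ vectors, and $\frac1n\sum_t\mathbb E\|X_t\|^2\le P$. Each message must be decoded by its own receiver and hidden from the other. The wiretap channel is the case of a single message.

With perfect channel state information at the transmitter (CSIT), the secrecy capacity region is known [1]. Yang, Kobayashi, Piantanida and Shamai [2] pointed out that the problem is open under general imperfect CSIT. Building on Maddah-Ali and Tse [3], they found the secrecy degrees of freedom (SDoF) with completely outdated CSIT. Their converse needs memoryless fading and statistically identical receive antennas.

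The SDoF were later found without eavesdropper CSI [4], with alternating CSIT [5], and with more users [6]. Exact secrecy capacities with state feedback are known for erasure channels [7] and for degraded Markov channels [8]. Without secrecy, the degrees of freedom under time-correlated fading were found in [9]–[11], and a constant-gap result for the i.i.d. MISO channel was given in [12].

These works each treat a specific family of channel laws. In this paper we treat a general law. It may include unequal receivers, spatial correlation, correlation between the receivers, finitely many states, memory, and channel estimates of any quality. We obtain the secrecy capacity region within a constant gap, and obtain it exactly for the finite-field analogue. The wiretap formulas of [2] and [7] turn out to be two evaluations of the same expression.

In particular, state feedback makes Gaussian signaling approximately optimal even for finite-state fading. This is not evident beforehand, since finite-state models without feedback call for real interference alignment [13].

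The proof has two new ingredients.

- An extremal inequality replaces the symmetry lemma of [2]. Its proof uses the rotation and central limit method of Lieb [14] and Geng and Nair [15].
- The transmitter extracts a description that each receiver could almost compute from its own codeword and observation. Broadcasting it completes both receivers' equations at a bounded cost in rate and leakage.

The surrounding block-Markov code uses known ideas: feedback descriptions [16], broadcasting to receivers with side information [17], and keys generated through feedback [7], [18].

Section II gives the definitions and two lemmas, and Section III states the results. Sections IV and V contain the proofs. Section VI lists what remains open.

## II. Notations, Definitions, and Assumptions

### A. Notations

Logarithms are in base 2, and $(x)^+=\max\{x,0\}$. We put

$$
k=n_A+n_B,\qquad \mathbf S=\begin{bmatrix}\mathbf H\\ \mathbf G\end{bmatrix}.
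$$

Entrywise rounding to the nearest Gaussian integer is written $\lfloor\cdot\rceil$. For a set $\mathcal A$ of rate pairs,

$$
\mathcal A\ominus\gamma=\{((R_A-\gamma)^+,(R_B-\gamma)^+):(R_A,R_B)\in\mathcal A\}.
$$

All alphabets are standard Borel.

### B. Assumptions and Definitions

**Assumption 1 (fading and CSIT).** The variable $T_t$ is the transmitter's information about the current state. The process $(\mathbf S_t,T_t)$ is stationary, ergodic, and independent of the messages and noises. It satisfies $\mathbb E\log(1+\|\mathbf S\|)<\infty$ and

$$
(\mathbf S^{t-1},T^{t-1})\leftrightarrow T_t\leftrightarrow \mathbf S_t. \tag{2}
$$

Condition (2) says that $T_t$ includes whatever the past reveals about $\mathbf S_t$. Any stationary ergodic fading process is covered by letting $T_t$ contain its entire past, together with any current and past estimates.

**Definition 1 (code and capacity region).** The messages $W_A,W_B$ are independent and uniform. The input $X_t$ is a function of $(W_A,W_B,\mathbf S^{t-1},T^t)$ and private randomness. Both decoders know $\Omega=(\mathbf S^n,T^n)$. A rate pair is achievable if the error probabilities vanish and

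$$
I(W_A;Z^n\mid W_B,\Omega)=o(n),\qquad I(W_B;Y^n\mid W_A,\Omega)=o(n).
$$

The secrecy capacity region $\mathcal C$ is the closure of the set of achievable pairs.

From now on, single-letter information quantities are implicitly conditioned on $(\mathbf S,T)$, and $n$-letter quantities on $\Omega$.

**Definition 2 (policies and the region $\mathcal R$).** For a random covariance matrix $K$, let

$$
f_A(K)=\mathbb E\log\det(\mathbf I+\mathbf HK\mathbf H^{\mathsf H}).
$$

Define $f_B(K)$ in the same way with $\mathbf G$, and $f(K)$ with $\mathbf S$. Let $C_A$ and $C_B$ be the single-user capacities, that is, the suprema of $f_A(K)$ and $f_B(K)$ over $K=K(T)$ with $\mathbb E\operatorname{tr}K\le P$.

A *policy* is a random triple $(K_0,K_A,K_B)$, conditionally independent of $\mathbf S$ given $T$, such that

$$
0\preceq K_0\preceq K_A,\qquad K_0\preceq K_B,\qquad \mathbb E\operatorname{tr}K_A\le P,\qquad \mathbb E\operatorname{tr}K_B\le P.
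$$

Its rates are

$$
\begin{aligned}
r_A&=\min\{C_A-f_A(K_B),\ f(K_A)-f(K_0)\}-\big(f_B(K_A)-f(K_0)\big)^+,\\
r_B&=\min\{C_B-f_B(K_A),\ f(K_B)-f(K_0)\}-\big(f_A(K_B)-f(K_0)\big)^+.
\end{aligned}\tag{3}
$$

The region $\mathcal R$ is the union of $[0,r_A^+]\times[0,r_B^+]$ over all policies.

**Definition 3 (conditioning constants).** A *Gram predictor* is a matrix $\Sigma=\Sigma(T)\succeq0$ with $\ker\Sigma=\ker\mathbf S$ almost surely. Let $\lambda_i$ be the nonzero eigenvalues of $\mathbf S\Sigma^\dagger\mathbf S^{\mathsf H}$, where $\dagger$ denotes the pseudoinverse. The constant of $\Sigma$ is

$$
\Delta=\mathbb E\sum_i\log(2+\lambda_i+\lambda_i^{-1}).
$$

We write $\Delta_0$ for the same expression formed with the nonzero eigenvalues of $\mathbf S\mathbf S^{\mathsf H}$. It depends only on the marginal law of $\mathbf S$.

### C. Preliminaries

A *configuration* is a tuple $(X,U_0,U_A,U_B)$ in which $U_A$ and $U_B$ are functions of $U_0$. It is *admissible* if $(X,U_0)\leftrightarrow T\leftrightarrow\mathbf S$ and $\mathbb E\|X\|^2\le P$. The outputs $Y,Z$ are then generated by (1).

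**Lemma 1 (nested extremal inequality).** Suppose that a Gram predictor has constant $\Delta<\infty$. For every admissible configuration and every $\varepsilon>0$, there is a policy such that

$$
\begin{aligned}
|I(X;Y,Z\mid U_i)-f(K_i)|&\le\Delta+\varepsilon,\qquad i\in\{0,A,B\},\\
I(X;Y\mid U_B)&\ge f_A(K_B)-\Delta-\varepsilon,\\
I(X;Z\mid U_A)&\ge f_B(K_A)-\Delta-\varepsilon.
\end{aligned}
$$

The proof is in the Appendix.

**Lemma 2 (rounding).** If complex scalars $\zeta,\hat\zeta$ satisfy $\mathbb E|\zeta-\hat\zeta|^2\le1$, then $H(\lfloor\zeta\rceil\mid\hat\zeta)<c_0$, where $c_0=4.72$.

*Proof.* Let $u$ be independent and uniform on the centered unit square. The entropy equals $h(\lfloor\zeta\rceil+u-\hat\zeta\mid\hat\zeta)$. The second moment of this variable is at most $(1+1/\sqrt2)^2+1/6$. The Gaussian entropy bound gives the claim. ∎

## III. Main Results

### A. Gaussian Channel

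**Theorem 1 (general fading and CSIT).** Under Assumption 1,

$$
\mathcal R\ominus35k\ \subseteq\ \mathcal C.
$$

If a Gram predictor has constant $\Delta<\infty$, then also

$$
\mathcal C\ominus(4\Delta+1)\ \subseteq\ \mathcal R.
$$

When $\mathbf S$ has rank $m$, we may take $\Sigma=\mathbf I$, and then $\Delta=\Delta_0$. The gap is the same for every power, every temporal correlation and every CSIT process. With perfect CSIT and any $m$, we may take $\Sigma=\mathbf S^{\mathsf H}\mathbf S$, and then $\Delta\le2k$.

For $m>k$ the transmitter usually does not know $\ker\mathbf S$. The next theorem covers this range.

**Theorem 2 (more transmit antennas).** Let $m>k$ and $\Delta_0<\infty$. Suppose that $\mathbf S=\hat{\mathbf S}+\mathbf D\mathbf E$, where $\hat{\mathbf S}$ and the invertible $k\times k$ matrix $\mathbf D$ are functions of $T$, and

$$
\mathbb E\|\mathbf E\|_F^2\le km,\qquad h(\mathbf E\mid T)\ge km\log(\pi e)-\kappa.
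$$

Here the entropy is conditioned on $T$ alone. Then

$$
\mathcal C\ominus\big(4\Delta_0+c(1+\kappa)\big)\subseteq\mathcal R,
$$

where $c$ depends only on $m$ and $k$.

Gaussian estimation errors with arbitrary variances at the two receivers have $\kappa=0$.

The terms of (3) can be read from the transmitted signal $X=U+V_A+V_B+N$.

| Layer | Covariance | Content |
|---|---|---|
| $N$ | $K_0$ | Artificial noise |
| $V_A$ | $K_A-K_0$ | Encrypted message of A |
| $V_B$ | $K_B-K_0$ | Encrypted message of B |
| $U$ | Near-optimal for each single-user channel | Description of the previous block |

The term $C_A-f_A(K_B)$ is the room left at A by $V_B+N$. The term $f(K_A)-f(K_0)$ is the information about $V_A$ in both outputs together. The last term is the amount by which the information overheard by B exceeds the key generated from $N$.

**Remark 1.** Let $K_B=K_0$, and let each matrix be either zero or white at full power. Suppose that $K_0$ and $K_A$ are nonzero with probabilities $x_0\le x_A$. If $a,b,j$ are the full-power values of $f_A,f_B,f$ and $C_A=a$, then (3) becomes

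$$
r_A=\min\{a(1-x_0),\ j(x_A-x_0)\}-(bx_A-jx_0)^+.
$$

Equating the two terms of the minimum and setting $bx_A=jx_0$ gives

$$
r_A=\left(\frac1a+\frac b{j(j-b)}\right)^{-1}. \tag{4}
$$

For $m>\max\{n_A,n_B\}$, the pre-log values $(a,b,j)=(n_A,n_B,\min\{m,k\})$ give the wiretap SDoF of [2].

### B. Time-Correlated Fading

Let $\mathbf H=\hat{\mathbf H}+\sigma_A\mathbf E_A$ and $\mathbf G=\hat{\mathbf G}+\sigma_B\mathbf E_B$, with $T=(\hat{\mathbf H},\hat{\mathbf G})$. All entries are independent circular Gaussian variables. Those of $\mathbf E_i$ have variance 1, and those of the corresponding estimate have variance $1-\sigma_i^2$. Put $\sigma_i^2=P^{-\alpha_i}/2$ with $\alpha_i\in[0,1]$. Gauss–Markov fading has this form.

**Corollary 1.** For $m\ge k$, the SDoF region $\lim_{P\to\infty}\mathcal C/\log P$ consists of the pairs $(d_A,d_B)\in[0,n_A]\times[0,n_B]$ with

$$
\frac{d_A}{n_A}+\frac{d_B+s}{k}\le1+\frac{n_B\alpha_A}{k},\qquad
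\frac{d_B}{n_B}+\frac{d_A+s}{k}\le1+\frac{n_A\alpha_B}{k}, \tag{5}
$$

where

$$
s=\max\left\{0,\ n_B\Big(\frac{d_A}{n_A}-\alpha_B\Big),\ n_A\Big(\frac{d_B}{n_B}-\alpha_A\Big)\right\}.
$$

The number $s$ is the amount of artificial noise that secrecy requires. The wiretap SDoF is

$$
n_A\min\left\{1,\ \frac{k+n_B(\alpha_A+\alpha_B)}{k+n_B}\right\}.
$$

It equals the perfect-CSIT value exactly when $\alpha_A+\alpha_B\ge1$.

### C. Finite-Field Channel

Consider $Y=\mathbf HX$ and $Z=\mathbf GX$ over $\mathbb F_q$, without noise or power constraint. A policy is now a random triple of subspaces with $K_0\subseteq K_A\cap K_B$, conditionally independent of $\mathbf S$ given $T$. Put $f_A(K)=\mathbb E\dim(\mathbf HK)\log q$, and define $f_B$ and $f$ likewise. Put $C_A=f_A(\mathbb F_q^m)$ and $C_B=f_B(\mathbb F_q^m)$.

**Theorem 3 (exact capacity region).** Suppose that Assumption 1 holds and that, for some matrix $\Sigma(T)$, almost surely either $\mathbf S=0$ or $\ker\mathbf S=\ker\Sigma(T)$. Then $\mathcal C=\mathcal R$.

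For independent erasures with probabilities $\delta_A,\delta_B$, substituting $(a,b,j)=(1-\delta_A,1-\delta_B,1-\delta_A\delta_B)$ in (4) gives the secret-message capacity of [7].

## IV. Gaussian Channel: Proofs of Theorems 1 and 2

### A. Converse proof of Theorem 1

We begin with a single-letter bound. Its last inequality is a form of the key balance used in [6], [7].

**Lemma 3.** If $(R_A,R_B)\in\mathcal C$ and $\varepsilon>0$, some admissible configuration satisfies

$$
\begin{aligned}
R_A&\le C_A-I(X;Y\mid U_B)+\varepsilon,\\
R_A&\le I(X;Y,Z\mid U_A)-I(X;Y,Z\mid U_0)+\varepsilon,\\
I(X;Z\mid U_A)&\le I(X;Y,Z\mid U_0)+\varepsilon,
\end{aligned}\tag{6}
$$

together with the three inequalities obtained by exchanging the receivers.

*Proof.* Put $\Pi_t=(Y^{t-1},Z^{t-1},\mathbf S^{t-1},T^{t-1})$ and

$$
U_{A,t}=(W_B,\Pi_t),\qquad U_{B,t}=(W_A,\Pi_t),\qquad U_{0,t}=(W_A,W_B,\Pi_t).
$$

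By (2), $(X_t,U_{0,t})\leftrightarrow T_t\leftrightarrow\mathbf S_t$. Given $(\mathbf S^t,T^t)$, later states are independent of the messages and of the signals up to time $t$. They can therefore be dropped from the $t$th term of each chain rule.

Fano's inequality gives

$$
nR_A-o(n)\le h(Y^n)-h(Y^n\mid W_A)\le nC_A-\sum_tI(X_t;Y_t\mid U_{B,t})
$$

and

$$
\begin{aligned}
nR_A-o(n)&\le I(W_A;Y^n,Z^n\mid W_B)\\
&=\sum_t\big[I(X_t;Y_t,Z_t\mid U_{A,t})-I(X_t;Y_t,Z_t\mid U_{0,t})\big].
\end{aligned}
$$

The secrecy constraint gives

$$
\begin{aligned}
\sum_tI(X_t;Z_t\mid U_{A,t})&\le I(X^n;Z^n\mid W_B)\\
&=I(X^n;Z^n\mid W_A,W_B)+o(n)\\
&\le\sum_tI(X_t;Y_t,Z_t\mid U_{0,t})+o(n).
\end{aligned}
$$

Choose a uniform time index and append it to all three auxiliaries. By stationarity it is independent of the selected pair $(\mathbf S,T)$. The resulting configuration is admissible and satisfies (6) for large $n$. ∎

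Apply Lemma 1 to this configuration. The minimum in the definition of $r_A$ is at least $R_A-2\Delta-3\varepsilon$, and

$$
f_B(K_A)-f(K_0)\le2\Delta+3\varepsilon.
$$

Thus $r_A\ge R_A-4\Delta-6\varepsilon$. The same policy satisfies the corresponding bound for B. Taking $\varepsilon=1/6$ proves the converse.

### B. Achievability proof of Theorem 1

A policy can be generated from $T$ and an independent public random variable. We include that variable in $T$ for now and fix its values at the end of the proof of Lemma 4.

Given $(\mathbf S,T)$, let $U,V_A,V_B,N$ be independent, with laws that depend only on $T$. Assume $\mathbb E\|U+V_A+V_B+N\|^2<P$. Put

$$
X'=V_A+V_B+N,\qquad Y'=\mathbf HX'+e,\qquad Z'=\mathbf GX'+b,
$$

so that $Y=\mathbf HU+Y'$ and $Z=\mathbf GU+Z'$.

Let $Q,\hat Y,\hat Z$ be countably valued functions of $(V_A,V_B,N,\mathbf S,T)$ with finite entropies. Define

$$
\begin{aligned}
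\epsilon_A&=H(\hat Y\mid Y'),\qquad \epsilon_B=H(\hat Z\mid Z'),\\
\Lambda_A&=I(V_A;Z'\mid V_B)-H(\hat Y\mid V_A,V_B,Z')+H(Q\mid V_B,Z')+\epsilon_A+\epsilon_B.
\end{aligned}
$$

**Lemma 4 (block-Markov code).** Put $R_A^*=\big(I(V_A;Y',Q)-\Lambda_A^+\big)^+$ if

$$
H(Q\mid Y')+\epsilon_A+\epsilon_B<I(U;Y), \tag{7}
$$

and $R_A^*=0$ otherwise. Define $R_B^*$ symmetrically. Then $(R_A^*,R_B^*)\in\mathcal C$.

*Proof.* For $0<R_A<R_A^*$, choose $\rho_A$ with

$$
R_A+\Lambda_A^+<\rho_A<I(V_A;Y',Q).
$$

Do the same for B. A receiver with $R^*=0$ is given $\rho=R=0$ and decodes nothing. Fix a small $\eta>0$. We use $L+1$ blocks of length $n$.

*Codebooks.* Generate the following independently for each block.

- A sequence $u(d)$ for each of the countably many descriptions $d$ defined below.
- Sequences $v_A(\mu)$ and $v_B(\mu)$, indexed by $n\rho_A$ and $n\rho_B$ bits.
- A uniformly random map $\beta_A$ from sequences $\hat y^n$ to $n(\epsilon_A+\eta)$ bits.
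- A uniformly random map $\phi_A$ from pairs $(\mu,\hat y^n)$ to $nR_A$ bits.
- The corresponding maps $\beta_B,\phi_B$.

The sequences are stored as independent seeds. The $t$th seed becomes a sample of the required conditional law when $T_t$ is revealed, so encoding is causal. Denote all public randomness by $\mathcal K$.

*Encoding.* After block $\ell$, the transmitter knows the states of that block. It computes the description and key

$$
D_\ell=\big(Q_\ell^n,\beta_A(\hat Y_\ell^n),\beta_B(\hat Z_\ell^n)\big),\qquad
\chi_{A,\ell}=\phi_A(M_{A,\ell},\hat Y_\ell^n).
$$

For $2\le\ell\le L$, the index $M_{A,\ell}$ consists of $W_{A,\ell}\oplus\chi_{A,\ell-1}$ followed by private uniform bits. In blocks 1 and $L+1$ it is entirely random. The variables for B are defined likewise. Block $\ell$ carries

$$
u(D_{\ell-1})+v_A(M_{A,\ell})+v_B(M_{B,\ell})+N_\ell^n,
$$

where $D_0$ is fixed and $N_\ell^n$ is fresh private noise.

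Let $\Theta_\ell$ comprise the two indices, the artificial noise and the channel noises of block $\ell$. The fresh messages are uniform. Hence, given $(\Omega,\mathcal K)$, the $\Theta_\ell$ are independent and their indices are uniform.

Averaged over the codebooks, the letters of a block are obtained from the ergodic state process through a memoryless kernel. Their normalized information densities therefore converge in probability to the single-letter values.

*Decoding.* Suppose that A knows $D_{\ell-1}$, and hence the sequence $Y'_\ell$. It performs three steps.

1. It lists the descriptions whose $Q$-sequence has product conditional probability at least $2^{-n(H(Q|Y')+\eta)}$ given $Y'_\ell$. The list has at most $2^{n(H(Q|Y')+\epsilon_A+\epsilon_B+3\eta)}$ members. It selects the member whose $u$-sequence has information density at least $n(I(U;Y)-\eta)$ with the output of block $\ell+1$. A wrong member passes with probability at most $2^{-n(I(U;Y)-\eta)}$. By (7), it recovers $D_\ell$.
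2. It recovers $\hat Y_\ell^n$ from $Y'_\ell$ and the bin index $\beta_A$, whose rate exceeds $\epsilon_A$.
3. It recovers $M_{A,\ell}$ from $(Y'_\ell,Q_\ell^n)$ by threshold decoding, since $\rho_A<I(V_A;Y',Q)$.

By induction, A obtains its keys and messages with vanishing error probability.

*Secrecy of one key.* Fix a block, and put

$$
O=(Z',\hat Z,Q),\qquad J=(M_A,\hat Y^n),\qquad F=(M_B,O^n,\beta_A(\hat Y^n)).
$$

Condition on $\Omega$ and on all public randomness except this block's $\phi_A$. Write $p^n$ for products of single-letter densities. The posterior probability of the realized $J$ is

$$
\Pr(J\mid M_B,O^n)=\frac{2^{-n\rho_A}\,p^n(\hat Y^n,O^n\mid V_A^n,V_B^n)}{p_{\rm code}(O^n\mid M_B)}.
$$

By Markov's inequality, the denominator is at least $2^{-n\eta}p^n(O^n\mid V_B^n)$ except with probability $2^{-n\eta}$. Revealing the bin index multiplies the posterior by at most $2^{n(\epsilon_A+2\eta)}$, again except with probability $2^{-n\eta}$. So, with probability tending to one,

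$$
-\tfrac1n\log\Pr(J\mid F)\ge\rho_A-I(V_A;O\mid V_B)+H(\hat Y\mid V_A,V_B,O)-\epsilon_A-4\eta.
$$

Replacing $O$ by $Z'$ increases the right side by

$$
I(V_A,\hat Y;\hat Z,Q\mid V_B,Z')\le\epsilon_B+H(Q\mid V_B,Z').
$$

The right side is thus at least $\rho_A-\Lambda_A-4\eta$, which exceeds $R_A$. Averaging over $\phi_A$ and using Jensen's inequality,

$$
H(\chi_A\mid F,\mathcal K)\ge-\mathbb E\log\big(\Pr(J\mid F)+2^{-nR_A}\big)\ge nR_A-o(n). \tag{8}
$$

*Secrecy of the messages.* Given $(\Omega,\mathcal K)$, the variables $F^{L+1}=(F_1,\dots,F_{L+1})$ determine every description, every output of B, and $W_B$. The messages $W_{A,\ell'}$ with $\ell'>\ell$ are determined by $\Theta_\ell,\dots,\Theta_{L+1}$. The chain rule in reverse order gives

$$
\begin{aligned}
H(W_A\mid F^{L+1},\mathcal K)
&\ge\sum_{\ell=2}^LH(W_{A,\ell}\mid\Theta_\ell,\dots,\Theta_{L+1},F^{L+1},\mathcal K)\\
&=\sum_{\ell=2}^LH(\chi_{A,\ell-1}\mid F_{\ell-1},\mathcal K).
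\end{aligned}
$$

The equality holds because $\Theta_\ell$ contains $W_{A,\ell}\oplus\chi_{A,\ell-1}$ and the blocks are independent. By (8), the leakage is $o(n)$. The argument for B is symmetric.

The mean power is strictly below $P$, while the mean error probabilities and normalized leakages vanish. Markov's inequality gives a value of $\mathcal K$ that meets all the requirements. Finally let $L\to\infty$. ∎

We now choose $Q$. Let $N,V_A,V_B$ be Gaussian with covariances $K_0$, $K_A-K_0$ and $K_B-K_0$. Put

$$
O_A=(V_A,Y'),\qquad O_B=(V_B,Z').
$$

**Lemma 5 (common description).** There is a countably valued function $Q$ of $(V_A,V_B,N,\mathbf S,T)$ such that

$$
H(Q\mid O_A)\le c_0k,\qquad H(Q\mid O_B)\le c_0k,\qquad I(O_A;O_B\mid Q)\le(c_0+0.59)k.
$$

*Proof.* Fix $(\mathbf S,T)$. Since $V_A$ and $V_B$ are independent, the cross-covariance of $O_A$ and $O_B$ has rank at most $k$. There are thus at most $k$ pairs of canonical variates $(\xi_i,\xi_i')$ with nonzero correlations $\varrho_i$. They have unit variance and are linear in $O_A$ and $O_B$, respectively.

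Each $\varrho_i$ is below 1. Indeed, $\xi_i=\xi_i'$ would exclude both channel noises and would equate a function of $V_A$ with a function of $V_B$. Put $\delta_i^2=1-\varrho_i^2$, so that $I(O_A;O_B)=\sum_i\log\delta_i^{-2}$.

Write $\xi_i=\bar\xi_i+\omega_i$, where $\omega_i$ is the contribution of $e$. The transmitter knows $\bar\xi_i$. In the decomposition

$$
\xi_i-\varrho_i\xi_i'=(\bar\xi_i-\varrho_i\xi_i')+\omega_i,
$$

the two terms are independent and their variances add up to $\delta_i^2$. Hence either $O_A$ or $O_B$ estimates $\bar\xi_i$ with mean square error at most $\delta_i^2$.

Set $Q_i=\lfloor\bar\xi_i/\delta_i\rceil$. Lemma 2 gives the first two bounds. Moreover, $\mathbb E|\xi_i-\delta_iQ_i|^2\le\frac32\delta_i^2$, so

$$
I(O_A;Q)\ge I(O_A;O_B)-k\log\tfrac32.
$$

The third bound follows from

$$
I(O_A;O_B\mid Q)\le I(O_A;O_B)+H(Q\mid O_B)-I(O_A;Q).\qquad∎
$$

Take $\hat Y=\lfloor\mathbf HX'\rceil$ and $\hat Z=\lfloor\mathbf GX'\rceil$. Then $\epsilon_A+\epsilon_B<c_0k$. All three entropies are finite; for instance, $H(Q)\le I(O_A;O_B)+2c_0k$.

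Put $\theta_A=f(K_A)-f(K_0)=I(V_A;Y',O_B)$. Lemma 5 gives

$$
I(V_A;Y',Q)\ge\theta_A-I(O_A;O_B\mid Q)\ge\theta_A-(c_0+0.59)k \tag{9}
$$

and

$$
H(Q\mid Y')=I(V_A;Q\mid Y')+H(Q\mid O_A)\le\theta_A-I(V_A;Y')+2c_0k. \tag{10}
$$

Each entry of $Y'-\hat Y$ has second moment at most $3/2$. Therefore

$$
\begin{aligned}
H(\hat Y\mid V_A,V_B,Z')&\ge I(N;Y'\mid V_A,V_B,Z')-I(N;Y'\mid\hat Y,V_A,V_B,Z')\\
&\ge f(K_0)-f_B(K_0)-0.59k.
\end{aligned}
$$

Since $I(V_A;Z'\mid V_B)=f_B(K_A)-f_B(K_0)$, we obtain

$$
\Lambda_A\le f_B(K_A)-f(K_0)+(2c_0+0.59)k. \tag{11}
$$

If $U$ is Gaussian with covariance $\Gamma$, then $I(U;Y)+I(V_A;Y')\ge f_A(\Gamma)-f_A(K_B)$. By (10), condition (7) holds whenever

$$
\theta_A\le f_A(\Gamma)-f_A(K_B)-3c_0k. \tag{12}
$$

It remains to adjust an arbitrary policy so that the power constraint and (12) hold.

First choose covariances $\Gamma_A,\Gamma_B$ that come within $1/2$ bit of $C_A,C_B$. Set $\Gamma=(\Gamma_A+\Gamma_B)/5$ and divide the policy by 5. The total power is now at most $4P/5$. With $f_A(\Gamma)$ in place of $C_A$, the value of $r_A$ has fallen by at most $2k\log5+1/2$.

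Next compute

$$
\theta_A^*=\min\{f_A(\Gamma)-f_A(K_B)-3c_0k,\ f(K_A)-f(K_0)\},
$$

and likewise $\theta_B^*$. Move $K_A$ along the segment toward $K_0$ until $\theta_A=(\theta_A^*)^+$, and do the same for B. These moves can only reduce $f_A(K_B)$ and $f_B(K_A)$. Thus (12) holds if $\theta_A^*>0$.

In that case Lemma 4, (9) and (11) give, in terms of the original policy,

$$
R_A^*\ge r_A-(6c_0+1.18+2\log5)k-\tfrac12\ge r_A-35k.
$$

If $\theta_A^*\le0$, then $r_A\le35k$ and there is nothing to prove. The same holds for B, which completes the proof of Theorem 1. ∎

### C. Proof of Theorem 2

We reveal the row space of $\mathbf S$ and then show that this knowledge changes (3) by a bounded amount. In this subsection all conditioning is explicit, and $c$ denotes constants that depend only on $m$ and $k$.

We use two standard facts. The Donsker–Varadhan inequality is

$$
\mathbb E_{\mathsf P}\psi\le D(\mathsf P\|\mathsf Q)+\log\mathbb E_{\mathsf Q}2^\psi. \tag{13}
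$$

The Carbery–Wright inequality [19] states that a nonzero real polynomial $p$ of degree at most $d$ in standard Gaussian variables satisfies, for a universal $C$,

$$
\Pr\{|p|\le\varepsilon(\mathbb Ep^2)^{1/2}\}\le Cd\,\varepsilon^{1/d}. \tag{14}
$$

After a unitary change of input coordinates depending on $T$, we have $\hat{\mathbf S}=[\hat{\mathbf S}_1,0]$ with $\hat{\mathbf S}_1$ square. Split $\mathbf E=[\mathbf E_1,\mathbf E_2]$ accordingly, and put

$$
\mathbf A=\mathbf D^{-1}\hat{\mathbf S}_1,\qquad
\mathbf S_1=\mathbf D(\mathbf A+\mathbf E_1),\qquad
\mathbf B=(\mathbf A+\mathbf E_1)^{-1}\mathbf E_2.
$$

Then $\mathbf S=\mathbf S_1[\mathbf I,\mathbf B]$. Let $\gamma$ be the standard Gaussian law on $k\times k$ matrices. By hypothesis, the divergence of the conditional law of $\mathbf E_1$ from $\gamma$, averaged over $T$, is at most $\kappa$.

*1) The row space carries bounded information.* Under $\gamma$, a column of $\mathbf A+\mathbf E_1$ is within $\varepsilon$ of the span of the others with probability at most $\varepsilon^2$. Hence $\mathbb E_\gamma\|(\mathbf A+\mathbf E_1)^{-1}\|\le c$, uniformly in $\mathbf A$. By (13),

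$$
\mathbb E\log\big(1+\|(\mathbf A+\mathbf E_1)^{-1}\|\big)\le\kappa+c.
$$

Put $\mathbf L=(\mathbf I+\mathbf A^{\mathsf H}\mathbf A)^{1/2}$ and $\mathbf R=\mathbf L(\mathbf A+\mathbf E_1)^{-1}$. Then

$$
\|\mathbf R^{-1}\|\le1+\|\mathbf E_1\|,\qquad
\|\mathbf R\|\le1+(1+\|\mathbf E_1\|)\,\|(\mathbf A+\mathbf E_1)^{-1}\|.
$$

It follows that $\mathbb E\log(1+\|\mathbf B\|)$ and $\mathbb E\log(1+\|\mathbf{LB}\|)$ are at most $c(1+\kappa)$. Comparison with a density proportional to $(1+\|\cdot\|_F)^{-2km}$ gives $h(\mathbf{LB}\mid T)\le c(1+\kappa)$. On the other hand,

$$
h(\mathbf{LB}\mid\mathbf E_1,T)=h(\mathbf E_2\mid\mathbf E_1,T)+2(m-k)\,\mathbb E\log|\det\mathbf R|\ge-c(1+\kappa).
$$

Therefore

$$
I(\mathbf E_1;\mathbf B\mid T)\le c(1+\kappa). \tag{15}
$$

*2) A policy that knows the row space.* The configuration of Lemma 3 remains admissible when $T$ is replaced by $(T,\mathbf B)$. The projection onto the row space of $\mathbf S$ is then a Gram predictor with constant $\Delta_0$. Section IV-A gives a policy relative to $(T,\mathbf B)$ with $r_i\ge R_i-4\Delta_0-1$. The capacities $C_A,C_B$ here are still the original ones.

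Define the nested $k\times k$ matrices

$$
K_i'=\frac{[\mathbf I,\mathbf B]K_i[\mathbf I,\mathbf B]^{\mathsf H}}{1+\|\mathbf B\|^2}.
$$

They satisfy $\operatorname{tr}K_i'\le\operatorname{tr}K_i$. Replacing $(\mathbf S,K_i)$ by $(\mathbf S_1,K_i')$ changes each log-determinant by at most $k\log(1+\|\mathbf B\|^2)$.

*3) Removing that knowledge.* Draw a triple $K''$ with the same conditional law as $K'$ given $T$, independently of $\mathbf S$. Padded with zeros, it is a policy relative to $T$.

For fixed $T$ and fixed covariances, each relevant determinant is a positive polynomial $p$ of degree at most $2k$ in the real and imaginary parts of $\mathbf E_1$. Markov's inequality and (14) give

$$
\mathbb E_\gamma\,2^{|\log(p/\mathbb E_\gamma p)|/(4k)}\le c.
$$

Since $K'\leftrightarrow(T,\mathbf B)\leftrightarrow\mathbf E_1$, inequality (15) also bounds $I(\mathbf E_1;K'\mid T)$. Thus the conditional law of $\mathbf E_1$, given either $(T,K')$ or $(T,K'')$, has mean divergence at most $c(1+\kappa)$ from $\gamma$.

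By (13), in both cases $\mathbb E\log p$ is within $c(1+\kappa)$ of $\mathbb E\log\mathbb E_\gamma p$. The last quantity is the same for $K'$ and $K''$. Hence the rates (3) change by at most $c(1+\kappa)$. ∎

### D. Proof of Corollary 1

Here $\Delta_0$ does not depend on $P$, and $\kappa=0$. It therefore suffices to evaluate $\mathcal R$. We divide all rates by $\log P$ and omit terms that vanish uniformly over policies.

*Converse.* Fix a covariance $K$ that is conditionally independent of $\mathbf S$ given $T$. For a Gaussian input with this covariance, let $\lambda^{(i)}$ be the largest eigenvalue of the posterior covariance after the first $i$ outputs of A.

For a unit vector $u$ independent of the error in the $i$th row $h_i$ of $\mathbf H$, we have $\mathbb E\log\min\{1,|h_iu|^2\}\ge\log\sigma_A^2-O(1)$. So the $i$th output contributes at least $\bar\lambda-\alpha_A$ to $f_A(K)$, where

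$$
\bar\lambda=\mathbb E\log(1+\lambda^{(n_A)})/\log P.
$$

This uses $\lambda^{(i-1)}\ge\lambda^{(n_A)}$. Each output of B then contributes at most $\bar\lambda$. By symmetry,

$$
f-f_A\le n_B\Big(\frac{f_A}{n_A}+\alpha_A\Big),\qquad
f-f_B\le n_A\Big(\frac{f_B}{n_B}+\alpha_B\Big). \tag{16}
$$

Formula (3) gives $d_A\le f(K_A)-f_B(K_A)$ and $d_B\le f(K_B)-f_A(K_B)$. With (16), these imply

$$
s\le\max\{f_B(K_A),f_A(K_B)\}.
$$

Let $v=(f_B(K_A)-f(K_0))^+$. Since also $d_B\le f(K_B)-f(K_0)$, we obtain $f(K_B)\ge d_B+s-v$. If $d_A>0$, then

$$
d_A+v\le n_A-f_A(K_B)\le n_A-\frac{n_A}k(d_B+s-v-n_B\alpha_A).
$$

This implies the first inequality of (5), which is immediate when $d_A=0$. The second is symmetric. The bounds $d_i\le n_i$ follow from the single-user capacities.

*Achievability.* First, (5) implies

$$
d_A+d_B+s\le k. \tag{17}
$$

For example, if $s=n_B(d_A/n_A-\alpha_B)$, the second inequality of (5) reads $d_A/n_A+d_B/n_B\le1+\alpha_B$. Hence $d_B+s\le n_B$.

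Within the orthogonal complement of $\ker\hat{\mathbf S}$, let $\mathbf U_A$ and $\mathbf U_B$ be orthonormal bases of $\ker\hat{\mathbf G}$ and $\ker\hat{\mathbf H}$. For $p,q\in[0,1]$, put

$$
K(p,q)=\big(P^p\mathbf U_A\mathbf U_A^{\mathsf H}+P^q\mathbf U_B\mathbf U_B^{\mathsf H}\big)/k.
$$

By subharmonicity, $\mathbb E\log|\det\mathbf S[\mathbf U_A,\mathbf U_B]|$ is at least the same expression with $\hat{\mathbf S}$. The latter is bounded below uniformly in $P$. Consequently $f(K(p,q))=n_Ap+n_Bq$. Received-power bounds give $f_A\le n_Ap$ if $q\le p+\alpha_A$, and $f_B\le n_Bq$ if $p\le q+\alpha_B$.

Take $K_A=K(p_A,q_A)$ and $K_B=K(p_B,q_B)$, where

$$
\begin{aligned}
q_A&=\min\Big\{\frac s{n_B},\,1-\frac{d_B}{n_B},\,\frac{d_A+s}k\Big\},& n_Ap_A+n_Bq_A&=d_A+s,\\
p_B&=\min\Big\{\frac s{n_A},\,1-\frac{d_A}{n_A},\,\frac{d_B+s}k\Big\},& n_Ap_B+n_Bq_B&=d_B+s.
\end{aligned}
$$

We have $p_A\le\min\{1,q_A+\alpha_B\}$. In the three cases of the minimum, this follows respectively from the definition of $s$, from (5) and (17), and from $p_A=q_A$. Symmetrically, $q_B\le\min\{1,p_B+\alpha_A\}$.

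All four sums $n_Ap+n_Bq$ with $p\in\{p_A,p_B\}$ and $q\in\{q_A,q_B\}$ are at least $s$. For $(p_A,q_B)$, both entries are at least $s/k$. For $(p_B,q_A)$, the only nontrivial cases follow from (17) and from

$$
n_A-d_A+\frac{n_B}k(d_A+s)-s=\frac{n_A}k(k-d_A-s)\ge0
$$

and its symmetric version.

Hence there is $K_0=K(p_0,q_0)\preceq K_A,K_B$ with $f(K_0)=s$. Substitution in (3) gives $r_A=d_A$ and $r_B=d_B$. ∎

## V. Finite-Field Channel: Proof of Theorem 3

### A. Converse

Lemma 3 holds with discrete entropies. We show that Lemma 1 holds with $\Delta=0$ by following the Appendix.

Fix $T=\tau$. For $X\sim\pi$, replace the three functionals there by

$$
\psi(\pi)=\Pr(\mathbf S\ne0\mid T=\tau)\,H(\Sigma X),\qquad
\psi_A(\pi)=H(\mathbf HX\mid\mathbf H),\qquad
\psi_B(\pi)=H(\mathbf GX\mid\mathbf G).
$$

The first is exactly the entropy of $(Y,Z)$ given the state. The separation argument is unchanged, with the power term omitted. A maximizer exists by compactness.

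For two independent copies of a maximizer, use the transform of [20]. The first new input is $X+X'$, with auxiliaries $(U_i,U_i')$. The second is $X$, with auxiliaries $(U_i,U_i',\Sigma(X+X'))$. Every linear map $\mathbf F$ that factors through $\Sigma$ satisfies

$$
2H(\mathbf FX\mid U_i)\ge H(\mathbf F(X+X')\mid U_i,U_i')+H(\mathbf FX\mid U_i,U_i',\Sigma(X+X')),
$$

with equality for $\mathbf F=\Sigma$. Both $\mathbf H$ and $\mathbf G$ factor through $\Sigma$. Hence the sum of $2^r$ independent copies of a maximizer is a maximizer.

Before summing, multiply $X$ by a uniform nonzero scalar that is appended to all the auxiliaries. Let $\pi_i$ be the law of $X$ given $U_i$. Let $K_i$ be the additive group generated by the differences of points that, with positive probability, lie together in the support of $\pi_i$. The random scalar makes $K_i$ a subspace. Since $\operatorname{supp}\pi_0\subseteq\operatorname{supp}\pi_i$ almost surely, we have $K_0\subseteq K_A\cap K_B$.

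Given all copies of $U_i$, the sum lies in a coset of $K_i$. For a character that is nontrivial on $K_i$, each summand's conditional Fourier coefficient has modulus below 1 with positive probability. The product of these coefficients tends to zero almost surely. The conditional law of the sum thus approaches the uniform law on its coset.

The maximum is therefore attained in the limit by nested subspaces. As in Section IV-A, $\mathcal C$ lies in the closure of $\mathcal R$. Policies are kernels from $T$ to a finite set, so they form a weak-* compact set on which (3) is continuous. Thus $\mathcal R$ is closed.

### B. Achievability

The proof of Lemma 4 applies without change. Take $U,V_A,V_B,N$ uniform on $\mathbb F_q^m,K_A,K_B,K_0$, respectively. Take $\hat Y=Y'$ and $\hat Z=Z'$.

Both $O_A$ and $O_B$ are linear functions of the uniform vector $(V_A,V_B,N)$. Let $Q$ be a basis of the linear functionals computable from each of them. Then

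$$
H(Q\mid O_A)=H(Q\mid O_B)=I(O_A;O_B\mid Q)=\epsilon_A=\epsilon_B=0.
$$

All the additive constants in (9)–(11) disappear. Condition (7) holds whenever $\theta_A<C_A-f_A(K_B)$.

Replacing $K_A$ by $K_0$ with a suitable probability lowers $\theta_A$ to any desired nonnegative value. It does not increase $f_B(K_A)$. The last step of Section IV-B now achieves rates arbitrarily close to $(r_A^+,r_B^+)$. ∎

## VI. Conclusions and Perspectives

With delayed state feedback, the secrecy capacity region under general fading and general CSIT is governed by three nested covariance matrices. The approximation has a power-independent gap on Gaussian channels and is exact over finite fields. Neither statistical symmetry nor memorylessness is needed.

Several questions remain open. We have not found the exact Gaussian capacity region, and the constant $35k$ has not been optimized. The converse does not cover laws for which $\ker\mathbf S$ is unpredictable and the estimation error is singular. The scheme needs truthful feedback from both receivers, although the outer bound remains valid with less feedback. Finally, more than two receivers would require a replacement for the pairwise common description of Lemma 5.

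## Appendix: Proof of Lemma 1

*1) A virtual receiver.* Put $\mathbf F=\mathbf S(\Sigma^\dagger)^{1/2}$, with row blocks $\mathbf F_A,\mathbf F_B$. Then $\mathbf S=\mathbf F\Sigma^{1/2}$. With independent $w\sim\mathcal{CN}(0,\mathbf I)$, define

$$
\Xi=\Sigma^{1/2}X+w,\qquad Y^\circ=\mathbf F_A\Xi+e,\qquad Z^\circ=\mathbf F_B\Xi+b.
$$

Write $\Delta=\delta_++\delta_-$, where $\delta_\pm=\mathbb E\sum_i\log(1+\lambda_i^{\pm1})$.

The differences $(Y,Z)-\mathbf F\Xi$ and $\Xi-\mathbf F^\dagger(Y,Z)$ contain only noise. Their covariances are $\mathbf I+\mathbf F\mathbf F^{\mathsf H}$ and $\mathbf I+(\mathbf F^{\mathsf H}\mathbf F)^\dagger$. Thus $I(X;Y,Z\mid\Xi,U_i)\le\delta_+$ and $I(X;\Xi\mid Y,Z,U_i)\le\delta_-$, so

$$
-\delta_-\le I(X;Y,Z\mid U_i)-I(X;\Xi\mid U_i)\le\delta_+. \tag{18}
$$

For a conditionally Gaussian input with covariance $K$, denote its mean informations with $\Xi,Y^\circ,Z^\circ$ by $g(K),g_A(K),g_B(K)$. Applying (18) to this input gives $-\delta_-\le f(K)-g(K)\le\delta_+$. The log-determinant formulas give $g_A\ge f_A-\delta_+$ and $g_B\ge f_B-\delta_+$.

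The outputs $Y^\circ,Z^\circ$ are degraded versions of $Y,Z$. It therefore suffices to find a policy with

$$
\begin{gathered}
|I(X;\Xi\mid U_i)-g(K_i)|\le\varepsilon,\qquad i\in\{0,A,B\},\\
I(X;Y^\circ\mid U_B)\ge g_A(K_B)-\varepsilon,\qquad
I(X;Z^\circ\mid U_A)\ge g_B(K_A)-\varepsilon.
\end{gathered}\tag{19}
$$

*2) Reduction to an extremal problem.* Fix $T=\tau$. For an input law $\pi$, let $\psi(\pi),\psi_A(\pi),\psi_B(\pi)$ be its informations with $\Xi,Y^\circ,Z^\circ$, averaged over $\mathbf S$ given $\tau$. For a configuration, let $\pi_i$ be the law of $X$ given $U_i$. For real $a_i$, nonnegative $\mu_A,\mu_B$ and positive $\nu$, put

$$
\Psi=\sum_{i\in\{0,A,B\}}a_i\mathbb E\psi(\pi_i)-\mu_A\mathbb E\psi_A(\pi_B)-\mu_B\mathbb E\psi_B(\pi_A)-\nu\mathbb E\|X\|^2.
$$

For matrices $0\preceq K_0\preceq K_A,K_B\preceq\bar K$, let $\Psi_{\rm G}$ be this expression with $\pi_i=\mathcal{CN}(0,K_i)$ and power $\operatorname{tr}\bar K$. Steps 3–5 show that

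$$
\sup\Psi\le\sup\Psi_{\rm G}. \tag{20}
$$

To deduce (19), consider the vectors

$$
\big(g(K_0),g(K_A),g(K_B),g_A(K_B),g_B(K_A),\mathbb E\operatorname{tr}\bar K\big)
$$

of random nested quadruples that are conditionally independent of $\mathbf S$ given $T$ and have finite mean power. Allow the last three coordinates to be increased, and call the resulting set $\mathcal V$. It is convex by randomization.

Suppose that the corresponding vector of the given configuration lies outside the closure of $\mathcal V$. A linear functional then separates it strictly from $\mathcal V$. Its last three coefficients are nonpositive, and a small perturbation makes the power coefficient negative. It thus has the form of $\Psi$.

Integrating (20) over $T$ contradicts the separation. Indeed, $\sup\Psi_{\rm G}$ can be taken over a countable dense list of quadruples that begins with zero. Choosing the best of the first $l$ for each $\tau$ gives a point of $\mathcal V$, and monotone convergence applies as $l\to\infty$.

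The vector therefore lies in the closure of $\mathcal V$. An arbitrarily small rescaling restores the power constraint, and (19) follows.

*3) A maximizer exists.* Let $m_2(\pi)$ be the second moment of $\pi$. By data processing,

$$
0\le\psi_A(\pi),\psi_B(\pi)\le\psi(\pi)\le m\log\big(1+\|\Sigma\|m_2(\pi)\big). \tag{21}
$$

The set $\{\pi:m_2(\pi)\le l\}$ is weakly compact, and the three functionals are continuous on it. To see this, fix $\mathbf S$. The output densities of a weakly convergent sequence converge pointwise, are uniformly bounded, and have bounded second moments. These conditions imply convergence of differential entropies [21]. Bound (21) permits averaging over $\mathbf S$.

The value of $\Psi$ depends only on the law of $(\pi_0,\pi_A,\pi_B)$, which satisfies

$$
\mathbb E[\pi_0\mid\pi_A]=\pi_A,\qquad\mathbb E[\pi_0\mid\pi_B]=\pi_B. \tag{22}
$$

Conversely, every law satisfying (22) comes from a configuration. Take $U_0=(\pi_0,\pi_A,\pi_B)$, $U_A=\pi_A$, $U_B=\pi_B$, and draw $X$ from $\pi_0$.

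By (21) and $\nu>0$, the power is bounded along a maximizing sequence. The laws of the triples are therefore tight. Pass to a weakly convergent subsequence and realize it with almost sure convergence. Conditions (22) persist, since they can be tested against bounded continuous functions.

With probability close to one, each $\pi_i$ and its limit lie in a fixed set $\{m_2\le l\}$. The information terms thus converge in probability. They are uniformly integrable by (21), so their means converge. The power is lower semicontinuous. The limit is consequently a maximizer.

*4) Doubling.* Take two independent copies of a maximizer, and put $X_\pm=(X\pm X')/\sqrt2$. Rotate the noises and outputs in the same way, using the same value of $\mathbf S$ for both copies. Give $X_+$ the auxiliaries $(U_i,U_i')$, and give $X_-$ the auxiliaries $(U_i,U_i',\Xi_+)$.

Both are configurations independent of $\mathbf S$, because $\Xi_+$ does not involve $\mathbf S$. This is the purpose of the Gram predictor.

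The chain rule gives

$$
2h(\Xi\mid U_i)=h(\Xi_+\mid U_i,U_i')+h(\Xi_-\mid U_i,U_i',\Xi_+).
$$

Since $Y_+^\circ$ is obtained from $\Xi_+$ and independent noise,

$$
2h(Y^\circ\mid U_B)\ge h(Y_+^\circ\mid U_B,U_B')+h(Y_-^\circ\mid U_B,U_B',\Xi_+).
$$

The same holds for $Z^\circ$ with $U_A$, and the total power is preserved. Hence $2\Psi\le\Psi_++\Psi_-$. Both new configurations are therefore maximizers. By iteration, so is the normalized sum of $2^r$ copies, with all copies of $U_i$ as its $i$th auxiliary.

*5) The Gaussian limit.* Before forming the copies, multiply $X$ by an independent uniform phase that is appended to all the auxiliaries. This preserves $\Psi$. It makes the mean and all averaged pseudo-covariances zero. Set

$$
K_i=\mathbb E\operatorname{Cov}(X\mid U_i),\qquad\bar K=\mathbb E[XX^{\mathsf H}].
$$

The law of total covariance gives $K_0\preceq K_A,K_B\preceq\bar K$.

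Given the copies of $U_i$, the summands are independent. By the strong law of large numbers, their average conditional covariance tends to $K_i$, and Lindeberg's condition holds almost surely. The centered conditional law of the normalized sum therefore tends to $\mathcal{CN}(0,K_i)$, with bounded second moments.

Information is invariant under translation of the input. By the continuity in Step 3 and uniform integrability, $\Psi$ tends to $\Psi_{\rm G}(K_0,K_A,K_B,\bar K)$. Every term of this sequence is the maximum of $\Psi$, which proves (20). ∎
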